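\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Disj}{\mathsf{Disj}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ue}{\overline{\mathbf{e}}}
\newcommand{\sq}{^{\otimes 2}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Rounding Subspaces with Constant Loss:\\ Tight Bounds for Clustering with Spectral Norm}
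\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clustering with spectral norm asks for $k$ clusters of the columns of a matrix $Y$ whose total variance in the worst direction is as small as possible. When $Y$ has $k$ orthonormal rows, this is the rounding step of spectral clustering, and Sinop showed how to reach the value $O(\sqrt{\opt})$. We reach $O(\opt)$, and we recover every cluster, whatever its size, with relative error $O(\opt)$.

We then drop orthonormality. For arbitrary matrices we give an $O(\log k/\log\log k)$-approximation, where the best previous factor was $O(k)$. This factor is optimal unless 3SAT has randomized algorithms of running time $2^{N^\delta}$ for every $\delta>0$. As applications of the first result, we approximate a graph by $k$ disjoint cliques within a constant factor in spectral norm, and we approximate the $k$-way expansion $\phi_k$ within a factor $1+O(\sqrt{\phi_k/\lambda_{k+1}})$ whenever $\phi_k/\lambda_{k+1}$ is below an absolute constant.
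\end{abstract}

\section{Introduction}
Suppose that the span of $k$ eigenvectors lies close to the span of the indicator vectors of $k$ unknown clusters. How much of this closeness must an efficient algorithm give up in order to name the clusters? And how does the answer change if the input is an arbitrary point set?

Both questions concern one objective. Let $Y=[y_1,\dots,y_n]\in\R^{d\times n}$, and let $c_S$ be the mean of the points in $S$. A partition $\Gamma$ of the points has
\[
\cost(\Gamma)=\max_{\|z\|=1}\ \sum_{S\in\Gamma}\sum_{u\in S}\langle z,y_u-c_S\rangle^2 .
\]
We write $\opt$ for the least cost of $k$ clusters. If $Y$ has $k$ orthonormal rows, the cost is the squared sine of the largest angle between the row space of $Y$ and the span of the cluster indicators, so $\opt\le1$. For this case Sinop~\cite{Sin16} gave an algorithm of cost $O(\sqrt{\opt})$. Its approximation ratio does not depend on $k$, but the bound on it grows as $\opt$ tends to zero.

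We determine the approximability of both problems up to constant factors. Subspaces can be rounded with cost $O(\opt)$. For arbitrary matrices the right factor is $\Theta(\log k/\log\log k)$, under a standard complexity assumption. All algorithms output exactly $k$ clusters and assume nothing about their sizes.

\subsection{Related Work}
The spectral norm entered clustering through separation conditions, in work of McSherry~\cite{McS01}, Kumar and Kannan~\cite{KK10}, and Awasthi and Sheffet~\cite{AS12}. Projecting onto the top $k$ singular vectors and approximating $k$-means gives cost $O(k\cdot\opt)$; see~\cite{AS12}. To our knowledge, this was the best bound for arbitrary matrices, and $O(\min\{k\cdot\opt,\sqrt{\opt}\})$ was the best for subspaces. Analyses of spectral clustering by $k$-means~\cite{PSZ15,KM15,MS22} need an eigenvalue gap that grows with $k$, or nearly balanced clusters.

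Our subspace algorithm keeps the outline of~\cite{Sin16}: find a cluster, improve it, resolve overlaps by a matching, and project. The matching procedure \textsc{Unravel} is Sinop's. The gain comes from a different improvement step, which projects an indicator vector and thresholds it, in the spirit of refinement steps for planted partitions~\cite{McS01}.

The algorithm for arbitrary matrices is the larger part of the paper. Its relaxation combines those of~\cite{CGTS02,PW07}, and it follows the round-or-cut method~\cite{CFLP00,ASS17}. The closest analogue of the result is socially fair clustering with $\ell$ groups, whose approximability is $\Theta(\log\ell/\log\log\ell)$ by Makarychev and Vakilian~\cite{MV21} and Bhattacharya et al.~\cite{BCMN14}. From~\cite{MV21} we take the plan of strengthening a relaxation so that surplus centers can be closed at random. Their rounding works in one metric, whereas here every direction defines its own metric and a point cannot simply go to its nearest center. Our lower bound starts from the packing problem of~\cite{BCMN14}. We also use the algorithmic version of the Kadison--Singer theorem of~\cite{MSS15}, recently obtained by Ezeunala and Jiang~\cite{EJ26} and others~\cite{Kat26,JSS26}.

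\subsection{Organization}
Section~\ref{sec:back} fixes notation and quotes two tools. Section~\ref{sec:contrib} states the results. The algorithms are in Section~\ref{sec:alg} and their analysis is in Section~\ref{sec:analysis}. Section~\ref{sec:app} gives the applications, Section~\ref{sec:hard} the lower bound, and Section~\ref{sec:omit} two deferred proofs.

\section{Notation and Background}\label{sec:back}
Let $V=[n]$ and $\overline S=V\setminus S$. The indicator vector of $S$ is $\e_S$, and $\ue_S=\e_S/\sqrt{|S|}$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $p\sq=pp^T$, and $p(S)=\sum_{u\in S}p_u$. The columns of $Y$ indexed by $S$ form $Y_S$.

As in~\cite{Sin16}, $\Disj(k)$ consists of the families of $k$ disjoint nonempty subsets of $V$. For such a family $\Gamma$, let $\Gamma^\Pi=\sum_{S\in\Gamma}\ue_S\sq$ and $\Gamma^\perp=I-\Gamma^\Pi$. Then $\cost(\Gamma)=\|Y\Gamma^\perp\|^2$, where uncovered points have the origin as their center. A \emph{partition} covers $V$. Put $\Delta(B,T)=1-|B\cap T|^2/(|B||T|)$. For two families, $\Delta$ is the largest such value under the best matching of their sets. We call $B$ \emph{$\beta$-accurate} for $T$ if $|B\triangle T|\le\beta|T|$.

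\paragraph{Matrices.} Orthogonal projections $P,Q$ of equal rank satisfy $\|P-Q\|=\|(I-Q)P\|$~\cite{SS90}. We often use $(p_1+\dots+p_m)\sq\preceq m\sum_i p_i\sq$. For weights $\alpha_u\ge0$ with weighted mean $c$, and any $c'$,
\begin{equation}\label{eq:var}
\frac{1}{2\alpha(V)}\sum_{u,v}\alpha_u\alpha_v(y_u-y_v)\sq=\sum_u\alpha_u(y_u-c)\sq\preceq\sum_u\alpha_u(y_u-c')\sq .
\end{equation}
The next proposition is essentially in~\cite{Sin16}; we prove it in Section~\ref{sec:omit}.

\begin{proposition}\label{prop:basic}
Let $\Gamma=\{B_a\}$ and $\Gamma_*=\{T_a\}$ belong to $\Disj(r)$.
\begin{enumerate}
\item[(i)] If $L$ is a graph Laplacian plus a nonnegative diagonal matrix, then $\|\Gamma^\Pi L\Gamma^\Pi\|\le2\max_a\ue_{B_a}^TL\ue_{B_a}$.
\item[(ii)] If each $B_a$ is $\beta$-accurate for $T_a$, then $\Delta(\Gamma,\Gamma_*)\le\beta$ and $\|\Gamma^\Pi-\Gamma_*^\Pi\|^2\le2\beta$.
\end{enumerate}
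\end{proposition}

\paragraph{Two tools.} Put $\bar k=\max\{k,16\}$ and $\kappa=\ln\bar k/\ln\ln\bar k$. Let $M_1,M_2,\dots$ be finitely many independent positive semidefinite $d\times d$ matrices with $\|M_i\|\le R$ and $\|\sum_i\mathbb{E}M_i\|\le\mu$. The matrix Chernoff bound~\cite{Tro12} says that $\Pr[\|\sum_i M_i\|\ge t]\le d(e\mu/t)^{t/R}$ for $t\ge e\mu$. So for $d\le k$,
\begin{equation}\label{eq:chernoff}
\Big\|\sum_iM_i\Big\|\le 8R\kappa+e\mu\sqrt{\ln\bar k}\qquad\text{with probability at least }1-\bar k^{-3}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{EJ26}}]\label{thm:ks}
Given rational Hermitian matrices $H_i$ of rank at most one, a deterministic polynomial-time algorithm finds signs $s_i\in\{\pm1\}$ with $\|\sum_is_iH_i\|\le13\|\sum_iH_i^2\|^{1/2}$.
\end{theorem}

As is customary, we describe eigendecompositions and semidefinite programs as if they were solved exactly. Small inverse-polynomial errors only affect the constants.

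\section{Our Contributions}\label{sec:contrib}
The first theorem replaces $\sqrt\eps$ by $\eps$ in both conclusions of the main theorem of~\cite{Sin16}.

\begin{theorem}[Subspaces]\label{thm:subspace}
Let $Y\in\R^{k\times n}$ have orthonormal rows, and let $\Gamma_*\in\Disj(k)$ satisfy $\|Y\Gamma_*^\perp\|^2\le\eps\le10^{-8}$. In deterministic polynomial time, and without knowing $\eps$, \textsc{RoundSubspace} finds $\Gamma\in\Disj(k)$ whose sets are $10\eps$-accurate for distinct sets of $\Gamma_*$. Moreover,
\[
\Delta(\Gamma,\Gamma_*)\le10\eps\qquad\text{and}\qquad\|Y\Gamma^\perp\|^2\le30\eps .
\]
Since no cost exceeds $1$, the output has cost $O(\opt)$ on every input with $k$ orthonormal rows.
\end{theorem}

\begin{remark}[Order of the error]
Let $k=1$, and let $Y$ be proportional to a vector with $s$ entries $1$ and $4\eps s$ entries $1/2$. The set of ones and the whole support both have cost at most $\eps$, and their distance is $4\eps/(1+4\eps)$. So no algorithm can guarantee $\Delta=o(\eps)$.
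\end{remark}

\begin{remark}[Partitions]
Suppose that $\Gamma_*=\{T_a\}$ covers $V$, and let $\Gamma=\{B_a\}$. Distribute the uncovered points so as to minimize the largest relative growth of a set. Since $|T_a\setminus B_a|\le11\eps|B_a|$, the resulting partition is $22\eps$-accurate, and its cost is $O(\eps)$ by Proposition~\ref{prop:basic}.
\end{remark}

For arbitrary matrices, $\opt$ is the minimum over partitions into $k$ parts.

\begin{theorem}[Arbitrary matrices]\label{thm:general}
Given any $Y\in\R^{d\times n}$ and $k\le n$, the randomized polynomial-time algorithm \textsc{Cluster} finds, with high probability, a partition into $k$ parts of cost $O(\log k/\log\log k)\cdot\opt$.
\end{theorem}

\begin{theorem}[Hardness]\label{thm:hard}
For arbitrary matrices, approximating $\opt$ within any constant factor is NP-hard. A randomized polynomial-time $o(\log k/\log\log k)$-approximation would put 3SAT on $N$ variables in randomized time $2^{O(N^\delta)}$ for every $\delta>0$.
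\end{theorem}

Theorem~\ref{thm:ks} is used only for Theorem~\ref{thm:general}, and only in Lemma~\ref{lem:harden}. With independent rounding and the matrix Chernoff bound in its place, the same proof gives the factor $O(\log k)$. The hidden constants are very large, and we have not optimized them or the running times.

\section{Our Algorithms}\label{sec:alg}
\subsection{Intuition}
\paragraph{Sharpening.} Let $S$ be a rough copy of a true cluster $T$. The vector $\Gamma_*^\Pi\e_S$ is near $1$ on $T$ and near $0$ elsewhere. We can compute $Y^TY\e_S$, which is within squared distance $\eps|S|$ of it. Thresholding at $1/2$ therefore errs on only $O(\eps|S|)$ points.

\paragraph{Covering.} For arbitrary matrices we round a facility location relaxation. Sampling facilities fails at first, because a single facility can have a huge cost matrix. However, facilities of total mass $N$ essentially live in dimension $O(N)$. After projecting there, most of them have bounded trace and can be sampled. The remaining mass shrinks doubly exponentially, and we obtain $O(k)$ centers.

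\paragraph{Closing.} To return to $k$ centers we dissolve some clusters among the others. If the relaxation sends a constant share of a cluster outside it, then it supplies a cheap route for doing so.

\paragraph{Cores.} The obstacle is a cluster that the relaxation opens to the extent $0.99$, say, although dissolving it is very expensive. We collect such nearly integral clusters, called cores, and add constraints that price their dissolution correctly. Either the current solution almost satisfies these constraints and we can round it, or projecting onto them brings it closer to the optimum.

\subsection{Overview}
The procedure $\textsc{Unravel}(A_1,\dots,A_r)$ returns disjoint sets $B_a\subseteq A_a$ maximizing $\min_a|B_a|/|A_a|$. It needs one maximum flow computation for each of the $O(n^2)$ possible values of this ratio.

\begin{algorithm}[$\textsc{RoundSubspace}(Y)$]
For $r=0,\dots,k-1$:
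\begin{enumerate}
\item $(B_1,\dots,B_r)\gets\textsc{Unravel}(A_1,\dots,A_r)$.
\item Let the rows of $Z=[z_1,\dots,z_n]$ be an orthonormal basis for the vectors in the row space of $Y$ that are orthogonal to $\e_{B_1},\dots,\e_{B_r}$.
\item (\textsc{FindCluster}) For all $v\in V$ and $s\in[n]$, form the set of the $s$ points $u$ with $z_u$ nearest to $z_v$. Among these sets, choose $S$ minimizing $\|Z_S^TZ_S-\ue_S\sq\|$, where $\ue_S\in\R^S$.
\item Let $S'$ be the last set of $\textsc{Unravel}(B_1,\dots,B_r,S)$.
\item (\textsc{Sharpen}) $A_{r+1}\gets\{u:(Y^TY\e_{S'})_u>1/2\}$.
\end{enumerate}
Return $\textsc{Unravel}(A_1,\dots,A_k)$. If an empty set ever occurs, return any member of $\Disj(k)$.
\end{algorithm}

\paragraph{The relaxation.} For arbitrary matrices we first arrange that $d\le k$ and $1/2<\opt\le1$ (Section~\ref{sec:final}). A \emph{facility} is a pair $f=(v,s)\in V\times[n]$, with location $y_f=y_v$ and size $s_f=s$. Write $x_f(S)=\sum_{u\in S}x_{uf}$. Let $\cR$ be the set of all $(x,w)$ satisfying
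\begin{gather}
0\le x_{uf}\le w_f,\qquad\sum_fx_{uf}=1,\qquad\sum_fw_f\le k,\qquad x_f(V)=s_fw_f,\notag\\
x_{uf}=0\ \text{ if }\|y_u-y_f\|>2,\qquad\sum_{u,f}x_{uf}(y_u-y_f)\sq\preceq2I.\label{eq:sdp}
\end{gather}
When rounding, we ignore facilities with $w_f=0$. The \emph{leak} of a nonempty set $G\subseteq U$ is
\[
\ell_U(G)=\frac1{|G|}\sum_f\min\{x_f(G),\,x_f(U\setminus G)\},\qquad\ell(G)=\ell_V(G).
\]
Fix $\theta=1/200$ and $\delta=\theta^3/72$. A \emph{core} is a nonempty set $K$ such that
\[
\ell(K)\le\theta^2/4\qquad\text{and}\qquad\sum_f\min\{x_{uf},x_{vf}\}\ge1/4\quad\text{for all }u,v\in K.
\]
For a set $G$, let $F_G=\{f:x_f(G)>(1-\theta)x_f(V)\}$. For a nonnegative matrix $R$ indexed by points, let $\cE(R)=\sum_{u,v}R_{uv}(y_u-y_v)\sq$.

Let $\cK=\{K_1,\dots,K_q\}$ be disjoint nonempty sets with union $W$. The set $\cR(\cK)$ consists of those $(x,w)\in\cR$ for which there are numbers $z_a\ge0$ and nonnegative matrices $R^a$, supported on the pairs of $K_a\times\overline{K_a}$ at distance at most $2$, such that:
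\begin{enumerate}
\item[(L1)] the entries of $R^a$ sum to at least $z_a|K_a|/2$, its row and column sums are at most $z_a$, and $\cE(R^a)\preceq2z_aI$;
\item[(L2)] the column sums of $\sum_aR^a$ are at most $1$, and $\sum_a\cE(R^a)\preceq2I$;
\item[(L3)] $z_a\le\ell(K_a)$ and $\sum_az_a\ge q-k+h$, where $h=\sum_f\max\{0,\,w_f-2x_f(W)/s_f\}$.
\end{enumerate}
Here $z_a$ is the extent to which $K_a$ is dissolved, and $R^a$ says where its points go. The leak is concave in $x$ and $h$ is convex in $(x,w)$. Thus $\cR(\cK)$ is convex, and projecting onto it is a semidefinite program.

\begin{algorithm}[$\textsc{Cluster}(Y,k)$]
Start with any $(x,w)\in\cR$ and $\cK=\emptyset$.
\begin{enumerate}
\item Let $W$ be the union of $\cK$, and put
\[
F_0=\{f:x_f(W)<\theta x_f(V)\},\qquad U_0=\Big\{u\notin W:\sum_{f\in F_0}x_{uf}\ge1-\theta\Big\}.
\]
Compute a partition $\cG$ of $U_0$ by \textsc{Condense} (Lemma~\ref{lem:condense}).
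\item If some $G\in\cG$ has $\ell(G)\le\delta$ and $w(F_G)\le3/2$, add a core inside $G$ to $\cK$ (Lemma~\ref{lem:core}) and go to step 1.
\item Let $(x',w')$ be the Euclidean projection of $(x,w)$ onto $\cR(\cK)$. If it is farther than $1/(40n^2)$ from $(x,w)$, set $(x,w)\gets(x',w')$ and $\cK\gets\emptyset$, and go to step 1.
\item Attach the points outside $W\cup U_0$ to the cores. Apply \textsc{Close} and \textsc{Harden} as in Lemma~\ref{lem:last}, and return the result.
\end{enumerate}
\end{algorithm}

\section{Analysis of the Algorithms}\label{sec:analysis}
\subsection{Correctness of \textsc{RoundSubspace}}
\begin{lemma}[\textsc{Unravel}]\label{lem:unravel}
If $A_1,\dots,A_r$ are $\beta$-accurate for disjoint sets $T_1,\dots,T_r$, where $\beta<1/2$, then the outputs of \textsc{Unravel} are $2\beta$-accurate for them.
\end{lemma}
\begin{proof}
Let $t=|A_a\setminus T_a|\le\beta|T_a|$. Then $|A_a|\ge(1-\beta)|T_a|+2t$, which gives $t/|A_a|\le\beta/(1+\beta)$. The sets $A_a\cap T_a$ are a feasible output. Hence \textsc{Unravel} deletes at most $\beta|A_a|/(1+\beta)\le\beta|T_a|$ points from each $A_a$.
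\end{proof}

\begin{lemma}[\textsc{FindCluster}]\label{lem:find}
Let $Z$ have $m\ge1$ orthonormal rows, and let $\Gamma\in\Disj(m)$ satisfy $\|Z^TZ-\Gamma^\Pi\|\le\tau\le1/100$. Then the chosen set $S$ is $36\tau$-accurate for some $T\in\Gamma$, and $|S\cap T'|\le9\tau|T'|$ for every other $T'\in\Gamma$.
\end{lemma}
\begin{proof}
We first exhibit a good candidate. Since $\|Z\Gamma^\perp\|_F^2\le m\tau^2$, some set $T_0\in\Gamma$, with mean $c$, has $\sum_{u\in T_0}\|z_u-c\|^2\le\tau^2$. Put $s=|T_0|$ and choose $v\in T_0$ with $s\|z_v-c\|^2\le\tau^2$. The set $S_0$ of the $s$ points nearest to $z_v$ satisfies
\[
\sum_{u\in S_0}\|z_u-z_v\|^2\le\sum_{u\in T_0}\|z_u-z_v\|^2\le2\tau^2 .
\]
Also $s\|c\|^2=\|Z\ue_{T_0}\|^2\in[1-\tau^2,1]$, so $\sqrt s\,\|z_v\|$ is within $2\tau$ of $1$. Therefore $Z_{S_0}$ is within $4\tau$ of $(z_v/\|z_v\|)\,\ue_{S_0}^T$. Both matrices have norm at most $1$, so $S_0$ has score at most $8\tau$.

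It follows that the chosen $S$ satisfies $\|(\Gamma^\Pi)_{S,S}-\ue_S\sq\|\le\eta:=9\tau$. The nonzero eigenvalues of $(\Gamma^\Pi)_{S,S}$ are the nonzero ratios $|S\cap T|/|T|$, with eigenvectors $\ue_{S\cap T}$. By Weyl's inequality, one ratio is at least $1-\eta$ and the others are at most $\eta$. Evaluating both quadratic forms at the top eigenvector gives $|S\cap T|/|S|\ge1-2\eta$. Hence $|S\triangle T|\le\eta|T|+2\eta|T|/(1-2\eta)\le4\eta|T|$.
\end{proof}

\begin{lemma}[\textsc{Sharpen}]\label{lem:sharpen}
Let $\|Y^TY-\Gamma_*^\Pi\|^2\le\eps$ and $\alpha=1/25$. Suppose that $S$ is $\alpha$-accurate for $T\in\Gamma_*$, and that $|S\cap T'|\le\alpha|T'|$ for every other $T'\in\Gamma_*$. Then $A=\{u:(Y^TY\e_S)_u>1/2\}$ is $5\eps$-accurate for $T$.
\end{lemma}
\begin{proof}
The vector $\Gamma_*^\Pi\e_S$ is at least $1-\alpha$ on $T$ and at most $\alpha$ elsewhere. Thus
\[
(1/2-\alpha)^2|A\triangle T|\le\|(Y^TY-\Gamma_*^\Pi)\e_S\|^2\le\eps(1+\alpha)|T|,
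\]
and $(1+\alpha)/(1/2-\alpha)^2<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
We show by induction that $A_1,\dots,A_r$ are $5\eps$-accurate for distinct sets $T_1,\dots,T_r\in\Gamma_*$. Assume this for some $r<k$. By Lemma~\ref{lem:unravel}, the $B_a$ are $10\eps$-accurate.

Let $\Gamma_1=\{T_1,\dots,T_r\}$ and $\Gamma_2=\Gamma_*\setminus\Gamma_1$. A unit vector $p$ in the row space of $Z$ is orthogonal to every $\e_{B_a}$, so Proposition~\ref{prop:basic}(ii) gives $\|\Gamma_1^\Pi p\|^2\le20\eps$. Hence
\[
\|\Gamma_2^\perp p\|^2=\|\Gamma_*^\perp p\|^2+\|\Gamma_1^\Pi p\|^2\le21\eps<1 .
\]
So $Z$ has at most $k-r$ rows, and by its definition it has at least that many. Consequently $\|Z^TZ-\Gamma_2^\Pi\|\le\tau:=\sqrt{21\eps}$.

By Lemma~\ref{lem:find}, $S$ is $36\tau$-accurate for some $T_{r+1}\in\Gamma_2$. As $10\eps\le36\tau$, all sets produced in step 4 are $72\tau$-accurate, and $72\tau<1/25$. They are disjoint, so $|S'\cap T_a|\le72\tau|T_a|$ for $a\le r$. Since $S'\subseteq S$, Lemma~\ref{lem:find} bounds its overlap with the other sets of $\Gamma_2$. Lemma~\ref{lem:sharpen} now completes the induction.

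The output is $10\eps$-accurate by Lemma~\ref{lem:unravel}. Proposition~\ref{prop:basic}(ii) gives the bound on $\Delta$, and also
$\|Y\Gamma^\perp\|=\|Y^TY-\Gamma^\Pi\|\le\sqrt\eps+\sqrt{20\eps}\le\sqrt{30\eps}$.
\end{proof}

\subsection{Preliminaries for \textsc{Cluster}}
From here until Section~\ref{sec:final}, we have $d\le k$, $\opt\le1$ and $(x,w)\in\cR$. We start with the validity of the relaxations.

\begin{lemma}\label{lem:valid}
There is a single point $(x^*,w^*)\in\cR$ that belongs to $\cR(\cK)$ for every $\cK$.
\end{lemma}
\begin{proof}
Fix an optimal partition $\Gamma_*$. For $T\in\Gamma_*$, $u,v\in T$ and $f=(v,|T|)$, put $x^*_{uf}=w^*_f=1/|T|$. All other variables are zero. By~\eqref{eq:var},
\begin{equation}\label{eq:optpairs}
\sum_{T\in\Gamma_*}\frac1{|T|}\sum_{u,v\in T}(y_u-y_v)\sq\preceq2I .
\end{equation}
For $u,v\in T$ we also have $\|y_u-y_v\|\le\|y_u-c_T\|+\|y_v-c_T\|\le2$. So $(x^*,w^*)\in\cR$.

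Say that $K_a$ \emph{owns} $T$ if $|T\cap K_a|>|T|/2$. If $K_a$ owns some cluster, put $z_a=0$ and $R^a=0$. Otherwise put $z_a=1$, and $R^a_{uv}=1/|T|$ for $u\in T\cap K_a$ and $v\in T\setminus K_a$. In this case the row sums over $K_a$ lie in $[1/2,1]$ and $\ell(K_a)=1$. The column sum of $R^a$ at $v\in T$ is at most $|T\cap K_a|/|T|$. Together with~\eqref{eq:optpairs}, this gives (L1), (L2) and $z_a\le\ell(K_a)$.

There are at least $q-\sum_az_a$ owned clusters, and each has more than half of its points in $W$. Moreover $h=\sum_T\max\{0,1-2|T\cap W|/|T|\}$ is at most the number of the other clusters. Hence $q-\sum_az_a+h\le k$.
\end{proof}

For a set of points $U$ and a set of facilities $F$, define $X^{U,F}\in\R^{U\times U}$ by
\[
X^{U,F}_{uv}=\sum_{f\in F:\ x_f(U)>0}\frac{x_{uf}x_{vf}}{x_f(U)} .
\]
We write $X^U$ when $F$ contains all facilities.

\begin{proposition}\label{prop:X}
The matrix $X=X^{U,F}$ is positive semidefinite, is supported on pairs at distance at most $4$, and has row sums $\alpha_u=\sum_{f\in F}x_{uf}$. It satisfies
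\[
\tr X\le w(F)\qquad\text{and}\qquad\cE(X)=2Y_U(\diag\alpha-X)Y_U^T\preceq4I .
\]
The entries of $X^U$ in $G\times(U\setminus G)$ sum to at least $\ell_U(G)|G|/2$.
\end{proposition}
\begin{proof}
The first claims follow from the definition and $x_{uf}\le w_f$. For the bound on $\cE(X)$, apply~\eqref{eq:var} to each $f$ with $c'=y_f$, and use~\eqref{eq:sdp}. For the last claim use $ab/(a+b)\ge\min\{a,b\}/2$.
\end{proof}

A \emph{soft clustering} of $U$ consists of centers $c_j\in\R^d$ and weights $\pi_{uj}\ge0$ with $\sum_j\pi_{uj}=1$ for $u\in U$. Its \emph{cost} is $\|\sum_{u,j}\pi_{uj}(y_u-c_j)\sq\|$. Its \emph{radius} is the largest $\|y_u-c_j\|$ with $\pi_{uj}>0$. It is \emph{hard} if all weights are $0$ or $1$. We discard unused centers. The following lemma is proved in Section~\ref{sec:omit}.

\begin{lemma}[\textsc{Harden}]\label{lem:harden}
From a soft clustering of cost $\rho$ and radius $D$, one can compute in polynomial time a hard clustering of cost $O(\rho+D^2)$ and radius at most $D$ that uses no new centers.
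\end{lemma}

The next lemma lets a point borrow the center of another point that uses the same facility.

\begin{lemma}[Relay]\label{lem:relay}
Let $\pi$ be a soft clustering of $U'$ of cost $\rho$ and radius $D$, and let $\alpha,\beta\in(0,1]$. Suppose that $x_f(U')\ge\alpha x_f(U)$ for all $f\in F$, and that $\sum_{f\in F}x_{uf}\ge\beta$ for all $u\in U$. Send each $u\in U$ to $f\in F$ with probability proportional to $x_{uf}$, then to $v\in U'$ with probability $x_{vf}/x_f(U')$, then to $c_j$ with probability $\pi_{vj}$. The resulting soft clustering of $U$ has cost $O((1+\rho)/(\alpha\beta))$ and radius at most $D+4$.
\end{lemma}
\begin{proof}
Write $y_u-c_j=(y_u-y_f)+(y_f-y_v)+(y_v-c_j)$. The total flow is at most $x_{uf}/\beta$ on the step $(u,f)$, at most $x_{vf}/(\alpha\beta)$ on $(f,v)$, and at most $\pi_{vj}/(\alpha\beta)$ on $(v,j)$. By~\eqref{eq:sdp}, the cost is at most $3(4+\rho)/(\alpha\beta)$.
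\end{proof}

Whenever a random step below has an inverse-polynomial chance of meeting its stated bounds, we check these bounds and repeat the step until they hold.

\subsection{Correctness of \textsc{Cover}}
\begin{lemma}[One phase]\label{lem:phase}
Let $U\ne\emptyset$ and $F$ satisfy $\sum_{f\in F}x_{uf}\ge1/2$ for all $u\in U$. Put $N=w(F)$, and let $b\ge2$ and $1/b\le\tau\le1$. In expected time polynomial in $n$ and $b$, one can find $U^{\rm out}\subseteq U$ and $F'\subseteq F$ such that:
\begin{enumerate}
\item[(i)] $w(F')\le32N/b$, and $\sum_{f\in F\setminus F'}x_{uf}<\tau$ for all $u\in U\setminus U^{\rm out}$;
\item[(ii)] $U^{\rm out}$ comes with a soft clustering with at most $2b^2N$ centers, radius at most $8$, and cost $O(\tau^{-2}(\kappa/b+\sqrt{\ln\bar k}))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $N\ge1/2$, because $x_{uf}\le w_f$.

\emph{Reducing the dimension.} The matrix $X=X^{U,F}$ has at most $4N$ eigenvalues above $1/4$. Let $P$ project onto the span of the images under $Y_U$ of the corresponding eigenvectors. If $Pz=0$, then $p=Y_U^Tz$ is orthogonal to these eigenvectors. Proposition~\ref{prop:X} gives $\|p\|^2/4\le p^T(\diag\alpha-X)p\le2\|z\|^2$. Thus
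\[
\tr P\le4N\qquad\text{and}\qquad\|(I-P)Y_U\|^2\le8 .
\]
For $f\in F$ let $H_f=\sum_{u\in U}(x_{uf}/w_f)\,(P(y_u-y_f))\sq$. Then $\sum_{f\in F}w_fH_f\preceq2P$. Call $f$ \emph{light} if $\tr H_f\le b$. The facilities of $F$ that are not light have total mass at most $8N/b$.

\emph{Sampling.} Make $m=\lceil b^2N\rceil\le2b^2N$ independent draws from $F$ with probabilities $w_f/N$, and keep the light ones. Put
\[
\sigma_u=\frac Nm\sum_{\text{kept draws }f}\frac{x_{uf}}{w_f},\qquad\beta_u=\mathbb{E}\sigma_u=\sum_{f\text{ light}}x_{uf}.
\]
Let $U^+=\{u\in U:\beta_u\ge\tau\}$ and $U'=\{u\in U^+:\sigma_u\ge\tau/2\}$. The variance of $\sigma_u$ is at most $\beta_u/b^2$. By Chebyshev's inequality, a point of $U^+$ misses $U'$ with probability at most $4/(b^2\tau)\le4/b$.

Assign each $u\in U'$ to the kept draws in proportion to their contributions to $\sigma_u$. As the center of a draw, take the weighted mean of the points assigned to it. These points are within distance $2$ of $y_f$, so the radius is at most $4$. By~\eqref{eq:var}, the cost is at most what it would be with the centers $Py_f$. Since $y_u-Py_f=P(y_u-y_f)+(I-P)y_u$, it is at most
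\[
\frac4\tau\Big\|\frac Nm\sum_{\text{kept draws }f}H_f\Big\|+16 .
\]
Apply~\eqref{eq:chernoff} with $R=1/b$ and $\mu=2$. With probability at least $1-\bar k^{-3}$, the cost is $O(\tau^{-1}(\kappa/b+\sqrt{\ln\bar k}))$.

\emph{Retiring facilities.} Retire every light $f$ with $x_f(U')\ge x_f(U^+)/2$, and let $F'$ be the rest of $F$. By Markov's inequality, a light facility survives with probability at most $8/b$. So $\mathbb{E}\,w(F')\le16N/b$, and $w(F')\le32N/b$ with probability at least $1/2$. Let $U^{\rm out}$ consist of the $u\in U$ with $\sum_{f\in F\setminus F'}x_{uf}\ge\tau$. Then (i) holds and $U^{\rm out}\subseteq U^+$. Lemma~\ref{lem:relay}, applied to the retired facilities with $\alpha=1/2$ and $\beta=\tau$, gives (ii).
\end{proof}

\begin{lemma}[\textsc{Cover}]\label{lem:cover}
Suppose that $\sum_{f\in F_0}x_{uf}\ge3/4$ for all $u\in U_0$. In expected polynomial time one can find a soft clustering of $U_0$ with at most $2^{26}w(F_0)$ centers, radius at most $8$, and cost $O(\kappa)$.
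\end{lemma}
\begin{proof}
Starting from $(U_0,F_0)$, apply Lemma~\ref{lem:phase} repeatedly, passing from $(U,F)$ to $(U\setminus U^{\rm out},F')$ until no point is left. In phase $t\ge1$ use $\tau_t=1/(8t^2)$ and $b_t$, where $b_1=2^{12}$ and $b_{t+1}=b_t^{5/4}$. Then $\tau_t\ge1/b_t$. Also $\sum_t\tau_t<1/4$, so every remaining point keeps mass at least $1/2$ on the remaining facilities.

Let $N_t$ be the mass of the facilities at the start of phase $t$. Then
\[
b_{t+1}^2N_{t+1}\le32\,b_t^{-1/2}\cdot b_t^2N_t\le\tfrac12\,b_t^2N_t .
\]
So there are at most $4b_1^2N_1=2^{26}w(F_0)$ centers in all. While points remain, $N_t\ge1/2$ and hence $b_t^2\le2b_1^2k$. Thus there are $O(\ln\ln\bar k)$ phases. Their costs add up to
\[
\sum_tO\big(t^4(\kappa/b_t+\sqrt{\ln\bar k})\big)=O\big(\kappa+(\ln\ln\bar k)^5\sqrt{\ln\bar k}\big)=O(\kappa).\qedhere
\]
\end{proof}

\subsection{Correctness of \textsc{Close} and \textsc{Condense}}
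\begin{lemma}[\textsc{Close}]\label{lem:close}
Let $\pi$ be a soft clustering of $U$ of cost $\rho$ and radius $D$, and let $C\ge1$. Suppose that each center $j$ has a number $p_j\in[0,1/4]$. Suppose also that each $j$ with $p_j>0$ has a \emph{route}, a nonnegative $U\times U$ matrix $R^j$ supported on pairs at distance at most $4$, such that:
\begin{enumerate}
\item[(a)] $\sum_{u,v}R^j_{uv}(1-\pi_{vj})\ge C^{-1}\sum_u\pi_{uj}$;
\item[(b)] $\sum_vR^j_{uv}\le\pi_{uj}$ for all $u$;
\item[(c)] the column sums of $R^j$ are at most $1$, and those of $\sum_jp_jR^j$ are at most $3$;
\item[(d)] $\cE(R^j)\preceq5I$ and $\sum_jp_j\cE(R^j)\preceq5I$.
\end{enumerate}
Then one can close a random set of centers with $p_j>0$, of expected size at least $\frac12\sum_jp_j$, and reassign their weight to the other centers. The new radius is at most $3D+4$. With probability at least $1-\bar k^{-3}$, the new cost is $O(C(\rho+\kappa))$.
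\end{lemma}
\begin{proof}
Mark each $j$ independently with probability $p_j$. A \emph{trip} of $j$ is a triple $(u,v,l)$ with $l\ne j$, and its weight is $R^j_{uv}\pi_{vl}$. The total weight of these trips is the left side of (a). A trip is \emph{blocked} if $l$ is marked, or if the routes of the marked centers other than $j$ have total column sum above $24$ at $v$. This event is independent of the mark of $j$. By (c), its probability is at most $1/4+1/8$. So with probability at least $1/2$, the unblocked trips carry at least a quarter of the total weight. Close $j$ if this happens and $j$ is marked. This proves the claim on the expected size.

For a closed $j$, move each weight $\pi_{u'j}$ to the endpoints $l$ of the unblocked trips, in proportion to the weights of these trips. The endpoints are unmarked, so they stay open. By (a), the flow on a trip is at most $4C$ times its weight. Write
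\[
y_{u'}-c_l=(y_{u'}-c_j)+(c_j-y_u)+(y_u-y_v)+(y_v-c_l).
\]
By (b), $\pi_{uj}>0$ on every trip of positive weight, which gives the radius.

Now sum the outer squares of each of the four terms over the flow. The first sum has norm at most $\rho$. The second has norm at most $4C\rho$, by (b). The third is at most $4C\sum_{j\text{ marked}}\cE(R^j)$, which has norm $O(C\kappa)$ with the stated probability by (d) and~\eqref{eq:chernoff}. If an unblocked trip passes through $v$, then all marked routes together have column sum at most $25$ at $v$. So the flow on $(v,l)$ is at most $100C\pi_{vl}$, and the fourth sum has norm at most $100C\rho$.
\end{proof}

Suppose that a center $j$ serves exactly a set $G$, meaning that $\pi_{uj}=\e_G(u)$ for all $u$. Its \emph{standard route} is $X^U$ restricted to $G\times(U\setminus G)$. By Proposition~\ref{prop:X}, this route satisfies (b), and it satisfies (a) for $C\ge2/\ell_U(G)$. Any sum of standard routes of distinct centers is entrywise at most $X^U$. So it has column sums at most $1$, and its $\cE$ is at most $4I$.

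\begin{lemma}[\textsc{Condense}]\label{lem:condense}
Suppose that $\sum_{f\in F_0}x_{uf}\ge1-\theta$ for all $u\in U_0$, and put $N_0=w(F_0)$. In expected polynomial time one can find a hard clustering of $U_0$ with at most $(1+4\theta)N_0$ clusters, cost $O(\kappa)$ and radius $O(1)$.
\end{lemma}
\begin{proof}
Apply \textsc{Cover} and then \textsc{Harden}. Let $m$ be the current number of clusters.

Consider a cluster $G$ with $\ell_{U_0}(G)\le\theta$. The facilities with $x_f(G)\le x_f(U_0\setminus G)$ have $\sum_f x_f(G)\le\theta|G|$, and so do the facilities outside $F_0$. Since $x_f(G)\le w_f|G|$, the facilities of $F_0$ with $x_f(G)>x_f(U_0\setminus G)$ have mass at least $1-2\theta$. These sets of facilities are disjoint for distinct clusters. So at most $N_0/(1-2\theta)\le(1+3\theta)N_0$ clusters have $\ell_{U_0}(G)\le\theta$.

The number $m'$ of the other clusters is therefore at least the \emph{excess} $m-(1+3\theta)N_0$. Apply \textsc{Close} with $p_j=1/4$ and standard routes for these clusters, and $C=2/\theta$. It closes at most $m'$ centers, and at least $m'/8$ in expectation. So it closes at least $m'/16$ with probability at least $1/15>\bar k^{-3}$. After a successful attempt, apply \textsc{Harden}.

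Each such round multiplies the excess by at most $15/16$. The excess starts at most $2^{26}N_0$, so after an absolute constant number of rounds it is at most $\theta N_0$. Each round changes the bounds on cost and radius by a constant factor.
\end{proof}

\subsection{Cores}
\begin{lemma}\label{lem:core}
If $\ell(G)\le\delta$ and $w(F_G)\le3/2$, then $K=\{u\in G:\sum_{f\in F_G}x_{uf}\ge7/8\}$ is a core.
\end{lemma}
\begin{proof}
For $f\notin F_G$ we have $\min\{x_f(G),x_f(\overline G)\}\ge\theta x_f(G)$. Hence $\sum_{f\notin F_G}x_f(G)\le\delta|G|/\theta$, and so $|G\setminus K|\le8\delta|G|/\theta\le|G|/2$. It follows that
\[
\ell(K)|K|\le\delta|G|+|G\setminus K|\le18\delta|K|/\theta=\theta^2|K|/4 .
\]
For $u,v\in K$, sum the inequality $\min\{x_{uf},x_{vf}\}\ge x_{uf}+x_{vf}-w_f$ over $F_G$. The result is at least $7/4-3/2=1/4$.
\end{proof}

\begin{lemma}\label{lem:attach}
Let $\cK$ be a family of disjoint cores, and let $U_0$ be as in step 1 of \textsc{Cluster}. One can compute a soft clustering of $V\setminus U_0$ with one center per core, cost $O(1)$ and radius at most $8$. The center of a core $K$ receives all of $K$, and weight at most $|K|/4$ from outside $K$.
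\end{lemma}
\begin{proof}
Put $M_u=\sum_fx_{uf}(y_u-y_f)\sq$, so that $\sum_uM_u\preceq2I$. Two points $u,v$ of a core share a facility, so they are at distance at most $4$. They also satisfy
\[
\tfrac14(y_u-y_v)\sq\preceq\sum_f\min\{x_{uf},x_{vf}\}\,(y_u-y_v)\sq\preceq2M_u+2M_v .
\]
By~\eqref{eq:var}, $\sum_{u\in K}(y_u-c_K)\sq\preceq8\sum_{u\in K}M_u$. So the cores, with their means as centers, form a clustering of $W$ of cost at most $16$ and radius at most $4$.

Let $U=V\setminus(W\cup U_0)$. Each point of $U$ has mass more than $\theta$ on the facilities outside $F_0$, and these have $x_f(W)\ge\theta x_f(V)$. Apply Lemma~\ref{lem:relay} to them, with $U'=W$ and $\alpha=\beta=\theta$. The weight sent to the center of $K$ is at most
\[
\sum_{f\notin F_0}\frac{x_f(U)}{\theta}\cdot\frac{x_f(K)}{\theta x_f(V)}\le\theta^{-2}\sum_f\min\{x_f(\overline K),x_f(K)\}\le|K|/4 .\qedhere
\]
\end{proof}

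\subsection{Correctness of \textsc{Cluster}}\label{sec:final}
\begin{lemma}\label{lem:last}
When \textsc{Cluster} reaches step 4, a partition of $V$ into at most $k$ parts, of cost $O(\kappa)$, can be found in expected polynomial time.
\end{lemma}
\begin{proof}
Combine the clustering $\cG$ of $U_0$ with that of Lemma~\ref{lem:attach}. This is a soft clustering $\pi$ of $V$ of cost $O(\kappa)$ and radius $O(1)$. It has $q+m$ centers, where $q=|\cK|$ and $m=|\cG|\le(1+4\theta)N_0$.

Let $m_0$ count the $G\in\cG$ with $\ell(G)\le\delta$. Step 2 did not apply, so each of them has $w(F_G)>3/2$. The sets $F_G$ are disjoint subsets of $F_0$, and so $m_0\le\frac23N_0$.

Let $z_a,R^a$ certify that $(x',w')\in\cR(\cK)$. There are at most $2n^3$ coordinates, so $(x',w')$ is within $\ell_1$-distance $1/20$ of $(x,w)$. In this norm the leak is $1$-Lipschitz and $h$ is $2$-Lipschitz. At $(x,w)$, the definition of $F_0$ gives $h\ge(1-2\theta)N_0$. Therefore (L3) yields
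\[
z_a\le\frac{\theta^2}4+\frac1{20}\le\frac18,\qquad\sum_az_a\ge q-k+(1-2\theta)N_0-\frac1{10}.
\]

Apply \textsc{Close} with $U=V$. Each $G\in\cG$ with $\ell(G)>\delta$ gets $p=1/4$ and its standard route. Each core $K_a$ with $z_a>0$ gets $p=2z_a$ and the route $R^a/z_a$. All other centers get $p=0$.

We check the hypotheses with $C=2/\delta$. The route of a core $K_a$ has total weight at least $|K_a|/2$, ends outside $K_a$, and has column sums at most $1$. By Lemma~\ref{lem:attach}, the left side of (a) is then at least $|K_a|/2-|K_a|/4$, while the center has weight at most $5|K_a|/4$. So (a) holds. Condition (b) and the individual bounds in (c) and (d) follow from (L1). By (L2) and the properties of standard routes, the two sums in (c) and (d) are at most $2+1/4$ and $4I+I$.

The expected number of centers left is at most
\[
q-\sum_az_a+m-\frac{m-m_0}8\le k+\frac1{10}+\Big(\frac78(1+4\theta)+\frac1{12}-(1-2\theta)\Big)N_0\le k+\frac1{10},
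\]
because $\theta\le1/132$. By Markov's inequality, at most $k$ centers are left with probability at least $0.9/(k+1)>2\bar k^{-3}$. So an attempt meets both the count and the cost bound with probability $\Omega(1/k)$. Finally, apply \textsc{Harden} and replace the centers by the cluster means.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
First project the points onto the top $k$ left singular vectors of $Y$, so that $d\le k$. This increases no cost. Undoing the projection adds at most $\sigma_{k+1}(Y)$ to the square root of a cost. Moreover $\sigma_{k+1}(Y)^2\le\opt$, because $Y\Gamma^\Pi$ has rank at most $k$. So it suffices to treat the projected points.

If at most $k$ of them are distinct, we are done. Otherwise let $D>0$ be the largest distance within an optimal cluster. Then $D^2/2\le\opt\le nD^2$. Hence one of $O(n^2\log n)$ scalings gives $1/2<\opt\le1$. We run all of them with a polynomial time limit, repeat to amplify the success probability, and keep the best partition.

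Consider the right scaling. By Lemma~\ref{lem:valid}, all the convex programs are feasible. Step 2 adds a core disjoint from the earlier ones, so it does so at most $n$ times between two updates of $(x,w)$. Each update projects $(x,w)$ onto a convex set containing $(x^*,w^*)$. It therefore reduces their squared distance by at least $(40n^2)^{-2}$. This squared distance is initially at most $2(n+k^2)\le4n^2$, so there are $O(n^6)$ updates.

Thus step 4 is reached in expected polynomial time, and Lemma~\ref{lem:last} gives cost $O(\kappa)\cdot\opt$. If there are fewer than $k$ parts, we split some of them, which does not increase the cost.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{\textsc{$k$-expansion}}
Let $L$ be the Laplacian of a weighted graph on $V$, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. Put $\cut(S)=\e_S^TL\e_S$ and $\phi_k=\min_{\Gamma\in\Disj(k)}\max_{S\in\Gamma}\cut(S)/|S|$, and let $\Gamma_*=\{T_a\}$ attain the minimum. In~\cite{Sin16}, $\Gamma_*$ is recovered with error $O(\sqrt{\phi_k/\lambda_{k+1}})$. We remove the square root and also bound the expansion. The second part uses cut improvement by flows~\cite{AL08} and the uncrossing of isolating cuts~\cite{DJPSY94}.

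\begin{theorem}
Suppose that $\gamma=\phi_k/\lambda_{k+1}\le10^{-9}$. In polynomial time one can find
\begin{enumerate}
\item[(i)] $\Gamma\in\Disj(k)$ with $\Delta(\Gamma,\Gamma_*)\le20\gamma$, and
\item[(ii)] $k$ disjoint nonempty sets $U$ with $\cut(U)/|U|\le(1+O(\sqrt\gamma))\phi_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let the rows of $Y$ be the bottom $k$ eigenvectors. Then $\lambda_{k+1}(I-Y^TY)\preceq L$, and Proposition~\ref{prop:basic}(i) gives $\|Y\Gamma_*^\perp\|^2=\|(I-Y^TY)\Gamma_*^\Pi\|^2\le2\gamma$. Theorem~\ref{thm:subspace} yields disjoint $20\gamma$-accurate sets $B_a$, which proves (i).

If $20\gamma n<1$, then $B_a=T_a$ and (ii) holds. Otherwise, by trying $O(\log n)$ values and keeping the best outcome, we may assume we have $\mu$ with $\sqrt\gamma\le\mu/\lambda_{k+1}\le2\sqrt\gamma$. By a minimum cut computation, find an inclusion-minimal minimizer $U_a$ of $g_a(U)=\cut(U)+\mu|U\triangle B_a|$. From $g_a(U_a)\le g_a(T_a)\le(\phi_k+20\gamma\mu)|T_a|$ we get
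\[
\cut(U_a)\le(1+40\sqrt\gamma)\phi_k|T_a|,\qquad|U_a\triangle B_a|\le(\sqrt\gamma+20\gamma)|T_a| .
\]
This bounds the expansion. For $a\ne b$, posimodularity of cuts and $B_a\cap B_b=\emptyset$ give
$g_a(U_a\setminus U_b)+g_b(U_b\setminus U_a)\le g_a(U_a)+g_b(U_b)$.
So $U_a\setminus U_b$ also minimizes $g_a$, and minimality forces $U_a\cap U_b=\emptyset$.
\end{proof}

\subsection{Matrix and Graph Approximations}
The bounds stated in~\cite{Sin16} for the next problem are $O(\eps^{1/4})$ and $O(\sqrt\eps)$, respectively.

\begin{corollary}
Let $X$ be symmetric, and let $\|X-\Gamma_*^\Pi\|\le\eps$ for some $\Gamma_*\in\Disj(k)$. In polynomial time one can find $\Gamma\in\Disj(k)$ with $\|X-\Gamma^\Pi\|=O(\eps)$ and $\Delta(\Gamma,\Gamma_*)=O(\eps^2)$.
\end{corollary}
\begin{proof}
Let the rows of $Y$ be the top $k$ eigenvectors of $X$. Weyl's inequality gives $\|X-Y^TY\|\le\eps$, so $\|Y\Gamma_*^\perp\|^2\le4\eps^2$. Apply Theorem~\ref{thm:subspace}. If $4\eps^2>10^{-8}$, any $\Gamma$ will do.
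\end{proof}

Taking $X=I-L$ gives a constant-factor algorithm for approximating a graph, in spectral norm, by $k$ disjoint normalized cliques.

\section{Set Packing Reduces to Clustering with Spectral Norm}\label{sec:hard}
We use the reduction of Bhattacharya et al.\ to Minimum Congestion Set Packing.

\begin{theorem}[{\cite[Section 3]{BCMN14}}]\label{thm:pack}
For every sufficiently large $r$, a 3SAT formula on $N$ variables can be mapped in randomized time $(Nr)^{O(r)}$ to nonempty sets $X_1,\dots,X_s\subseteq E$ and an integer $t\le s$, such that the following holds with high probability. If the formula is satisfiable, some $t$ of the sets are pairwise disjoint. Otherwise, among any $t$ of the sets, some $r$ share an element. For constant $r$ the map can be made deterministic.
\end{theorem}

The idea is to build, for each set $X_i$, a cluster whose dissolution adds variance in \emph{every} coordinate of $X_i$, however its points are distributed.

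\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $m$ be a power of two with $|E|\le m<2|E|$. Taking $|E|$ columns of a Hadamard matrix gives $g_1,\dots,g_m\in\{\pm1\}^E$ with $\sum_lg_l\sq=mI$. We work in $\R^E\oplus\R$. Gadget $i$ has a \emph{hub} at $(0,irm)$ and \emph{leaves} at $(g_l|_{X_i},irm)$ for $l\in[m]$, where $g_l|_{X_i}$ is $g_l$ with the coordinates outside $X_i$ set to zero. Let $n_0$ be the number of distinct leaves over all gadgets, and put $k=n_0+s-t$. Place $m$ points at each hub and $krm$ points at each distinct leaf.

Suppose that $t$ of the sets are disjoint. Use one cluster for each leaf, and one for each hub of the other $s-t$ gadgets. In each of the $t$ chosen gadgets, send the $l$th hub point to the leaf given by $g_l$. With the leaves as centers, gadget $i$ contributes the matrix $m\diag(\e_{X_i})$. Hence $\opt\le m$.

Conversely, suppose that some partition has cost less than $rm/4$. Two points in one cluster are then at distance less than $\sqrt{rm}$, so each cluster lies in one gadget. For each leaf, some cluster contains at least $rm$ of its points. The mean of this cluster is at distance less than $1/2$ from the leaf. Distinct leaves are at distance at least $2$, so these $n_0$ clusters are distinct.

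Only $s-t$ clusters remain, so at least $t$ gadgets contain none of them. In such a gadget $i$, every hub point differs from the mean of its cluster by more than $1/2$ in every coordinate of $X_i$. An element shared by $r$ of these sets would thus give a direction of variance more than $rm/4$. So the formula is satisfiable.

The gap is $r/4$, and constant $r$ gives the first claim. For the second, fix $\delta>0$ and take $r=\lfloor N^{\delta/2}\rfloor$. The instance has size $(Nr)^{O(r)}\le2^{O(N^\delta)}$, and $\log k=O(r\log r/\delta)$. So a ratio of $o(\log k/\log\log k)$ is below $r/4$ for large $N$, and it decides the formula.
\end{proof}

\section{Omitted Proofs}\label{sec:omit}
\subsection{Proof of Proposition~\ref{prop:basic}}
For $p=\sum_at_a\e_{B_a}$, apply $(t_a-t_b)^2\le2t_a^2+2t_b^2$ to every edge between two different sets $B_a,B_b$. This gives $p^TLp\le2\sum_at_a^2\,\e_{B_a}^TL\e_{B_a}$, which is (i).

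For (ii), note that $\Delta(B,T)=\min_t\|\e_T-t\e_B\|^2/|T|\le|B\triangle T|/|T|$. The matrix $\Gamma_*^\perp$ is a Laplacian plus a nonnegative diagonal matrix, and $\ue_{B_a}^T\Gamma_*^\perp\ue_{B_a}\le\Delta(B_a,T_a)\le\beta$. By (i), $\|\Gamma^\Pi-\Gamma_*^\Pi\|^2=\|\Gamma^\Pi\Gamma_*^\perp\Gamma^\Pi\|\le2\beta$.\qed

\subsection{Proof of Lemma~\ref{lem:harden}}
We use repeated halving, a standard way to apply the Kadison--Singer theorem, with one extra coordinate per point so that no point disappears. Scale so that $\rho+D^2=1$; if this quantity is zero, there is nothing to prove. Let $s\ge18$ be the least integer such that $2^s$ is at least twice the number of centers. For each $u$ and $j$, take $\lfloor2^s\pi_{uj}\rfloor$ copies of the vector $p=(y_u-c_j,\e_{\{u\}})\in\R^d\oplus\R^U$. These vectors have $\|p\|^2\le2$.

In each round, apply Theorem~\ref{thm:ks} to the matrices $p\sq$ of the current vectors, and keep those with sign $+1$. Let $M_i$ be $2^{i-s}\sum p\sq$ after $i$ rounds. Then $\|M_0\|\le2$, and the diagonal entry of $M_0$ at each $u$ is at least $1/2$. As long as $\|M_i\|\le3$,
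\[
\|M_{i+1}-M_i\|\le2^{i-s}\cdot13\sqrt{2\cdot2^{s-i}\|M_i\|}\le32\cdot2^{(i-s)/2}.
\]
The sum of these bounds over $i<s-18$ is less than $1/4$. By induction, $\|M_i-M_0\|<1/4$ for all $i\le s-18$.

After $s-18$ rounds, the diagonal entry at each $u$ is still positive, so one of the vectors of $u$ survives. Assign $u$ to the corresponding center. Only pairs with $\pi_{uj}>0$ are used, and the cost is at most $2^{18}\|M_{s-18}\|\le3\cdot2^{18}$.\qed

\end{document}
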